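\documentclass{amsart}

\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Nef}{{\rm Nef}}

\title{On the Seshadri function of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20; Secondary 14K12, 20F55}
\keywords{Abelian surfaces, Seshadri constants, reflection groups}

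\begin{document}

\begin{abstract}
We prove Schmidt's conjecture on abelian surfaces of Picard rank two:
the Seshadri function fails to be piecewise linear along a Cantor set,
unless the N\'eron--Severi lattice is one of eighteen lattices, which we
list. In Picard rank three and four we show that the function is locally
piecewise linear on the ample cone for exactly four lattices.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a complex abelian surface and let $X\to A$ be the blowing-up
of the origin, with exceptional curve $E$. The {\em Seshadri function} of
$A$ is
\[
 \varepsilon\colon\Nef(A)\to\R_{\geq0},
 \qquad
 L\mapsto\max\{z\in\R\,:\,L-zE\text{ is nef}\}.
\]
Its values at integral classes are rational, by a theorem of Bauer and
Szemberg~\cite[Appendix]{B1}, and in Picard rank one they were computed by
Bauer~\cite{B2}. In higher rank the function can be very irregular. Let
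$Z$ be the set of rays of $\Nef(A)$ having no neighbourhood on which
$\varepsilon$ is the minimum of finitely many linear forms. Bauer and
Schmidt~\cite{BS} found principally polarized surfaces with real
multiplication for which $Z$ is a Cantor set. Later Schmidt~\cite{S2}
showed that $\varepsilon$ depends only on the lattice $\NS(A)$ and gave an
algorithm that computes it. On the basis of his computations he made the
following conjecture for Picard rank two. If $A$ is simple, then $Z$ is
perfect. If $A$ is not simple, then $Z$ either is perfect or has at most
two points, and $Z$ is finite for only finitely many lattices.

We prove the conjecture and determine all the exceptional lattices. Denote
by $N_{k,c}$ the lattice with Gram matrix
$\left(\begin{smallmatrix}0&k\\k&c\end{smallmatrix}\right)$.

\begin{introthm}\label{thm:main}
Let $A$ be an abelian surface of Picard rank two.
\begin{enumerate}
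\item $Z$ is empty if and only if $\NS(A)$ is isometric to $N_{2,2}$,
$N_{3,2}$, or $N_{k,0}$ with $1\leq k\leq6$.
\item $Z$ has exactly one point if and only if $\NS(A)$ is isometric to
$N_{8,0}$ or $N_{4,4}$.
\item $Z$ has exactly two points if and only if $\NS(A)$ is isometric to
one of
\[
 N_{7,0},\quad N_{10,0},\quad N_{12,0},\quad N_{4,2},\quad
 N_{4,6},\quad N_{6,6},\quad N_{6,8},\quad N_{8,8}.
\]
\end{enumerate}
In all other cases, and in particular if $A$ is simple, $Z$ is a Cantor
set.
\end{introthm}

In Picard rank three and four $Z$ always contains the boundary of the nef
cone, so the question becomes whether it contains an ample ray. This turns
out to be equivalent to the integrality problem for Seshadri constants.
The latter was solved for self-products of elliptic curves
in~\cite{BSc,BGS}, and for products of two isogenous curves without
complex multiplication in~\cite{S1}. We show that the four lattices found
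in those papers are the only ones. Here $U=N_{1,0}$, and $A_2$ is the
negative definite root lattice of that type.

\begin{introthm}\label{thm:high}
For an abelian surface $A$ of Picard rank at least three the following are
equivalent:
\begin{enumerate}
\item $Z$ contains no ample ray;
\item $\NS(A)$ is isometric to $U\oplus K$, where $K$ is
$\langle-2\rangle$, $\langle-4\rangle$, $\langle-2\rangle^{\oplus2}$ or
$A_2$;
\item $\varepsilon(L)$ is an integer for every ample line bundle $L$.
\end{enumerate}
\end{introthm}

The proofs go as follows. We first recast known results on submaximal
curves as the statement that $\Nef(X)$ is a chamber for the reflections in
the classes of square $-1$ (Theorem~\ref{thm:nef}). This identifies $Z$
with the limit set of the symmetry group of the chamber. If $A$ is simple
or has rank at least three, and $Z$ has no ample ray, then this group fixes
$E$, and we show that all the other negative curves must be elliptic. For
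non-simple surfaces of rank two we follow the boundary of the nef cone one
negative curve at a time. An area estimate leaves finitely many lattices,
and a symmetry argument decides each of them.

Chains of negative curves in which consecutive members span a negative
semidefinite plane are used by Laface and Ugaglia~\cite{LU} to compute
effective cones of blown-up toric surfaces. Chambers with a small limit set
are those of elliptic, parabolic and hyperbolic type in the theory of
Nikulin~\cite{N1,N2}. We borrow from that theory the idea of a Weyl vector,
but we do not need its finiteness theorems.

Section~\ref{sec:pre} contains what we need about chambers in hyperbolic
lattices. In Section~\ref{sec:ab} we describe $\Nef(X)$ and $Z$, treat
simple surfaces and prove Theorem~\ref{thm:high}. In Section~\ref{sec:two}
we study non-simple surfaces of rank two and prove Theorem~\ref{thm:main}.
Section~\ref{sec:ex} lists the negative curves in the polyhedral cases and
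works out two further examples.

\section{Preliminaries}\label{sec:pre}

This section is about lattices only. Let $\Lambda$ be an integral lattice
of signature $(1,r)$, with $r\geq1$, and let $Q\subseteq\Lambda_\R$ be the
closure of one component of $\{x^2>0\}$. The rays in the interior of $Q$
form a hyperbolic space $\HH$, and those in $\partial Q$ form its sphere at
infinity. Let $O^+(\Lambda)$ be the group of isometries preserving $Q$. If
$r\geq2$ this group has finite covolume~\cite{BH}, so its limit set is the
whole sphere and it fixes no ray of $Q$. If $r=1$ and $\Lambda$ is
anisotropic, then by Pell's equation it contains an element with
eigenvalues $\lambda^{\pm1}$, $\lambda>1$. We refer to~\cite{R} for limit
sets and to~\cite{V} for reflection groups.

\subsection{Chambers}

\begin{definition}
A {\em root} is a vector $v\in\Lambda$ with $v^2=-1$. The hyperplanes
orthogonal to roots are the {\em mirrors}; they are locally finite in
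$\HH$. A {\em chamber} is the closure in $Q$ of a component of their
complement in the interior of $Q$. A root $v$ is a {\em wall} of a chamber
$P$ if $v$ is non-negative on $P$ and $P_v:=P\cap v^\perp$ has codimension
one. We write $\Pi$ for the set of walls, $\Omega$ for the set of
accumulation points of the rays spanned by walls, and $\Gamma$ for the
stabilizer of $P$ in $O^+(\Lambda)$.
\end{definition}

Each root $v$ splits $\Lambda$ as $v^\perp\oplus\Z v$ and defines the
reflection $x\mapsto x+2(x\cdot v)v$. The group $W$ generated by these
reflections is already generated by the reflections in the walls. It acts
simply transitively on the chambers, so that
$O^+(\Lambda)=W\rtimes\Gamma$. Distinct walls have non-negative product,
and it follows that $\Omega$ consists of rays of $P\cap\partial Q$. It also
follows that, for $x$ in the interior of $P$ and pairwise orthogonal walls
$v_1,\dots,v_j$, the vector
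\begin{equation}\label{eq:proj}
 x+(x\cdot v_1)v_1+\dots+(x\cdot v_j)v_j
\end{equation}
lies in the interior of $Q$, is orthogonal to $v_1,\dots,v_j$, and is
positive on all other walls.

\begin{lemma}\label{lem:face}
Let $r\geq2$ and $v\in\Pi$.
\begin{enumerate}
\item $P_v$ is a chamber of the lattice $v^\perp$, with set of walls
$\Pi\cap v^\perp$. Every isometry of $v^\perp$ preserving $P_v$ extends to
an element of $\Gamma$ fixing $v$.
\item If $w\in\Pi\cap v^\perp$, then the isometry which exchanges $v$ and
$w$ and fixes their orthogonal complement belongs to $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the mirror of a root $w\neq\pm v$ meets $v^\perp$ in $\HH$.
Then $v,w$ span a negative definite plane, so $|v\cdot w|<1$ and hence
$v\cdot w=0$. Thus the mirrors of $\Lambda$ cut on $v^\perp$ exactly the
mirrors of the lattice $v^\perp$. Therefore $P_v$ is a chamber of
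$v^\perp$, and its walls lie in $\Pi\cap v^\perp$. Since $P$ is the only
chamber in $\{x\cdot v\geq0\}$ having $P_v$ as a face, the isometries
extend as stated.

Now let $w\in\Pi\cap v^\perp$, and let $y$ be the vector~\eqref{eq:proj}
attached to $v,w$. Near $y$ the chamber $P$ is defined by $x\cdot v\geq0$
and $x\cdot w\geq0$. So $w$ is a wall of $P_v$. The isometry in (ii) fixes
$y$ and preserves $P$ near $y$, hence it preserves $P$.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $r\geq2$ and that the roots span $\Lambda_\R$. Then $\Gamma$
has finitely many orbits on $\Pi$, and $\Omega$ is the limit set of
$\Gamma$. In particular $\Omega$ is perfect if it has more than two points.
\end{lemma}
\begin{proof}
The lattices $v^\perp$, for $v\in\Pi$, have the same rank and determinant,
so they fall into finitely many isometry classes. If $v^\perp$ and
$w^\perp$ are isometric, then by Lemma~\ref{lem:face} some isometry between
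them maps $P_v$ to $P_w$. Its extension by $v\mapsto w$ preserves $P$. This
proves the first claim.

Let $\gamma_j$ be distinct elements of $\Gamma$. By the Cartan
decomposition, after passing to a subsequence, $\gamma_j/\|\gamma_j\|$
converges to a map $x\mapsto(x\cdot\eta)\xi$ with
$\xi,\eta\in\partial Q\setminus\{0\}$. The limit set consists of the rays
$\xi$ obtained in this way. The span of $\Pi$ is $W$-invariant, so it
contains all roots, and there is a wall $v$ with $v\cdot\eta\neq0$. The
walls $\gamma_jv$ then accumulate at $\xi$.

Conversely, any $\xi'\in\Omega$ is the limit of distinct walls $\gamma_jv$,
for a fixed $v$. Take $\xi$ as above and $x\in v^\perp$ in the interior of
$Q$. From $\gamma_jx\cdot\gamma_jv=0$ we get $\xi\cdot\xi'=0$, so the two
isotropic rays coincide.
\end{proof}

\subsection{Polygons}
Let now $r=2$. We regard $P$ as a convex polygon in the Klein model,
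possibly with infinitely many sides $P_v$. Two orthogonal walls meet at a
vertex, which we call a {\em right angle}.

\begin{lemma}\label{lem:cusp}
Let $v$ be a wall and let $f\in P_v$ be a primitive isotropic vector. Then
$f-v$ is a wall and $f\notin\Omega$.
\end{lemma}
\begin{proof}
On the hyperboloid $x^2=1$ the functions
\begin{equation}\label{eq:half}
 p=\frac{x\cdot v}{x\cdot f},\qquad q=\frac1{x\cdot f}
\end{equation}
identify $\HH$ with the upper half-plane, with metric $(dp^2+dq^2)/q^2$ and
with $f$ at infinity. As $f^\perp=\Z f\oplus\Z v$, the roots orthogonal to
$f$ are the vectors $\pm v+jf$. Their mirrors are the vertical lines
$p\in\Z$. The mirror of any other root $w$ is a semicircle of radius
$1/|f\cdot w|\leq1$. Hence above $q=1$ the chamber $P$ is the strip
$0\leq p\leq1$, whose walls are $v$ and $f-v$. The mirrors of the remaining
walls meet the strip, so they stay in a bounded region.
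\end{proof}

In this situation we call $f$ an {\em ideal vertex}; it is the sum of its
two walls. Observe that $v^\perp$ contains non-zero isotropic vectors if
and only if $\det\Lambda$ is a square.

\begin{lemma}\label{lem:side}
Let $v$ be a wall, and exclude the case in which $v^\perp$ is anisotropic
and has no roots.
\begin{enumerate}
\item The side $P_v$ has two vertices. Both are right angles if
$\det\Lambda$ is not a square, and at least one is ideal otherwise.
\item Let $w_-,w_+$ be the other walls at these vertices and let
$y=w_-\cdot w_+$. There is a unique $u\in\Lambda_\Q$ having product $1$
with each of $w_-,v,w_+$, and $u^2+1$ equals
\[
 \frac2{y-1},\qquad\frac{4(y+1)}{y^2}\qquad\text{or}\qquad\frac8{y+1}
\]
according as the number of ideal vertices of $P_v$ is $0$, $1$ or $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i). If $v^\perp$ is anisotropic and has a root, the orbit of this
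root under $O^+(v^\perp)$ cuts the geodesic $v^\perp$ into compact
segments. If $n=\det\Lambda$ is a square and $v^\perp$ has a root, then
$v^\perp\simeq\langle n\rangle\oplus\langle-1\rangle$, which has only one
pair of roots. So for square $n$ the side is a line or a half-line, and its
ends at infinity are rational. Now apply Lemmas~\ref{lem:face}
and~\ref{lem:cusp}.

We prove (ii). If there is no ideal vertex, then $w_-,w_+$ span an
indefinite plane and $y\geq2$. If $f=v+w_+$ is the only one, then
$y=w_-\cdot f\neq0$. The Gram determinant of $w_-,v,w_+$ is $y^2-1$, $y^2$
or $(y+1)^2$ in the three cases, so it never vanishes. The coordinates of
$u$ in this basis are respectively
\[
 \Big(\frac1{y-1},-1,\frac1{y-1}\Big),\quad
 \Big(\frac2y,\frac{y+2}{y^2}-1,\frac{y+2}{y^2}\Big),\quad
 \Big(\frac2{y+1},\frac4{y+1}-1,\frac2{y+1}\Big),
\]
and $u^2$ is the sum of the coordinates.
\end{proof}

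\section{Abelian surfaces}\label{sec:ab}

We now apply the previous section to the lattice
\[
 \Lambda:=\NS(X)=N\oplus\Z E,\qquad N:=\NS(A),
\]
where $A$ has Picard rank $\rho\geq2$ and $Q$ contains the ample classes.
Recall that $N$ is even, that $\Nef(A)=Q\cap N_\R$, and that the primitive
isotropic nef classes of $N$ are the classes of elliptic
curves~\cite[Prop.~2.3]{K}. A root has the form $v=M-mE$ with $M^2=m^2-1$,
so its {\em multiplicity} $m=v\cdot E$ is odd.

\subsection{The nef cone}
The next theorem is a reformulation of known results. Its first half is the
construction of Pell divisors in~\cite[Appendix]{B1}. Its second half is
the Kummer surface argument of~\cite[\S6]{B2} and~\cite[\S3]{BGS}.

\begin{theorem}\label{thm:nef}
The cone $P:=\Nef(X)$ is a chamber of $\Lambda$. Its walls are the
primitive vectors on the rays of the negative curves of $X$.
\end{theorem}
\begin{proof}
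We first show that every root $v=M-mE$ has, up to sign, an effective
multiple. We may assume that $M$ is nef and non-zero. Adding a multiple of
$E$ preserves effectivity, so we may also assume $m>0$. If $m=1$, then $M$
is a multiple of an elliptic curve, which we translate to the origin. If
$m\geq3$, represent $M$ by a symmetric ample line bundle. The even sections
of its square form a space of dimension $M^2+2=m^2+1$~\cite[\S4.6]{BL}.
Vanishing to order $2m$ at the origin imposes at most
$1+3+\dots+(2m-1)=m^2$ conditions on them. Hence $2v$ is effective.

Next we show that the class of a negative curve other than $E$ is a root or
twice a root. Such a curve is the strict transform of a curve
$C\subseteq A$. The involution $-1$ acts trivially on $\Lambda$, so $C$ is
symmetric. Let $m_x$ be the multiplicity of $C$ at $x\in A[2]$. On the
blowing-up of $A$ at $A[2]$, the strict transform of $C$ is the pullback of
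an irreducible curve of negative square on the Kummer K3 surface. That
curve has square $-2$, whence
\[
 \sum_{x\neq0}m_x^2=4+C^2-m_0^2\leq3.
\]
Modulo $2$ the function $x\mapsto m_x-m_0$ is a quadratic form on
$A[2]\simeq\mathbb F_2^4$ whose polar form is the reduction of
$c_1(C)$~\cite[\S4.7]{BL}. A non-zero function of degree at most two on
$\mathbb F_2^4$ is non-zero at four or more points. So if some $m_x$ is
odd, the above sum is $3$ and $C-m_0E$ is a root. Otherwise the sum is $0$,
both $m_0$ and $c_1(C)$ are divisible by $2$, and $C-m_0E$ is twice a root.

By the first step $\Nef(X)$ lies in a chamber, whose positive roots are
those with an effective multiple. By the second step every class in this
chamber is nef, and each wall is proportional to a negative curve.
Conversely, let the root $v$ be proportional to a negative curve and let
$x$ be ample. The class $x+(x\cdot v)v$ is nef, has positive square, and is
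positive on all other curves. So it lies on no other mirror, and $v$ is a
wall.
\end{proof}

\subsection{The Seshadri function}
For a wall $v=M-mE$ different from $E$ put $\ell_v(L):=(L\cdot M)/m$.
Theorem~\ref{thm:nef} gives
\begin{equation}\label{eq:eps}
 \varepsilon(L)=\min\Big\{\sqrt{L^2},\
 \inf_{v\in\Pi\setminus\{E\}}\ell_v(L)\Big\}.
\end{equation}
If $L\in N$ is ample and $L^2$ is not a square, a solution of
$m^2-j^2L^2=1$ in positive integers gives the positive root $jL-mE$, and so
$\varepsilon(L)<\sqrt{L^2}$. The rays of such classes are dense in
$\Nef(A)$, by Hilbert's irreducibility theorem applied on rational lines.
Therefore
\begin{equation}\label{eq:dense}
 \varepsilon(L)<\sqrt{L^2}\quad\text{on a dense subset of }\Nef(A).
\end{equation}
The same construction shows that the roots span $\Lambda_\R$, so
Lemma~\ref{lem:limit} applies.

\begin{proposition}\label{prop:Z}
The map $\xi(L):=L-\sqrt{L^2}\,E$ induces a homeomorphism from $Z$ onto
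$\Omega$. Moreover $Z$ is nowhere dense.
\end{proposition}
\begin{proof}
The map $\xi$ is a homeomorphism from $\Nef(A)$ onto
$\partial Q\cap\{x\cdot E\geq0\}$, and the latter contains $\Omega$.

Suppose that $\xi(L)\notin\Omega$. We claim that only finitely many walls
are negative at some $\xi(L')$ with $L'$ close to $L$. Otherwise there are
$L_j\to L$ and distinct walls $v_j$ with $v_j\cdot\xi(L_j)<0$. An
accumulation ray $\xi'$ of the $v_j$ satisfies $\xi'\cdot\xi(L)\leq0$, so
it is the ray of $\xi(L)$, a contradiction. Thus near $L$ only finitely
many $\ell_v$ matter in~\eqref{eq:eps}. By~\eqref{eq:dense} and continuity
their minimum does not exceed the square root. Hence $L\notin Z$.

Suppose now that distinct walls $v_j\neq E$ converge to the ray of
$\xi(L)$. Fix an integral ample class $x$ on $X$ and put
$y_j:=x+(x\cdot v_j)v_j$. These rays converge to that of $\xi(L)$. Near
$y_j$ the cone $P$ is a half-space bounded by $v_j^\perp$, so
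$\varepsilon=\ell_{v_j}$ near the image of $y_j$ in $N_\R$. The forms
$\ell_{v_j}$ are distinct, hence $L\in Z$.

Finally $\Omega\subseteq P$ gives $\varepsilon(L)=\sqrt{L^2}$ on the closed
set $Z$, which is therefore nowhere dense by~\eqref{eq:dense}.
\end{proof}

Since $N=E^\perp$ has no roots, $O^+(N)\subseteq\Gamma$ by
Lemma~\ref{lem:face}. So if $\rho\geq3$, or if $A$ is simple, then $\Omega$
contains all the rays of $\partial Q\cap E^\perp$. Equivalently, $Z$
contains the boundary of $\Nef(A)$.

\begin{proposition}\label{prop:key}
Suppose that $\rho\geq3$ or that $A$ is simple, and that $Z$ contains no
ample ray. Then every wall other than $E$ has multiplicity one. Moreover
there are walls $v_1,\dots,v_\rho$, different from $E$, which are pairwise
orthogonal except that $v_{\rho-1}\cdot v_\rho$ may be $1$.
\end{proposition}
\begin{proof}
By hypothesis $\Omega$ spans the hyperplane $E^\perp$. As $\Omega$ is
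$\Gamma$-invariant and $-E$ is not a wall, $\Gamma$ fixes $E$. By
Lemma~\ref{lem:face}(ii), orthogonal walls then have the same multiplicity.

Let $v_1\neq E$ be a wall, of multiplicity $m\geq1$. Suppose that we have
found pairwise orthogonal walls $v_1,\dots,v_j$, with $1\leq j\leq\rho-1$,
and let $\Lambda_j$ be their orthogonal complement. It contains the
non-zero vector
\[
 E_j:=E+m(v_1+\dots+v_j),\qquad E_j^2=jm^2-1\geq0.
\]
If $\Lambda_j$ has no roots, then by Lemma~\ref{lem:face}(i) the whole
group $O^+(\Lambda_j)$ extends to $\Gamma$, and so it fixes $E_j$. This is
impossible if $\Lambda_j$ has rank at least three, and also if it is
anisotropic of rank two.

We can therefore continue up to $v_{\rho-1}$, and Lemma~\ref{lem:side}
applies to the wall $v_{\rho-1}$ of the rank three lattice
$\Lambda_{\rho-2}$. Here $\Lambda_0:=\Lambda$ and $E_0:=E$. The neighbours
$w_\pm$ of this wall have multiplicity $m$, because they are orthogonal to
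$v_1$. This is clear if $\rho\geq3$. If $\rho=2$ it follows from
Lemma~\ref{lem:side}(i), since $N$ is anisotropic and so $\det\Lambda$ is
not a square. In the notation of that lemma we get $E_{\rho-2}=mu$, whence
\[
 u^2+1=\frac{(\rho-1)m^2-1}{m^2}.
\]
The right-hand side is in lowest terms.

Assume that $m\geq3$. If $\rho=2$, the numerator is at least $8$, while the
left-hand side is $2/(y-1)$, a contradiction. If $\rho\geq3$, the numerator
is at least $17$, which excludes $2/(y-1)$ and $8/(y+1)$. The fraction is
also at least $17/9$ and is not an integer. But $4(y+1)/y^2$ is an integer
for $y\leq2$ and is at most $16/9$ for $y\geq3$. Hence $m=1$, and we can
take $v_\rho:=w_+$.
\end{proof}

\begin{corollary}\label{cor:simple}
If $A$ is simple of Picard rank two, then $Z$ is a Cantor set.
\end{corollary}
\begin{proof}
By~\eqref{eq:dense} there is a wall other than $E$. Its multiplicity is not
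one, because $N$ is anisotropic. By Proposition~\ref{prop:key}, $Z$
contains an ample ray in addition to the two boundary rays. We conclude by
Lemma~\ref{lem:limit} and Proposition~\ref{prop:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
We show that each statement is equivalent to
\begin{itemize}
\item[$(*)$] every wall other than $E$ has multiplicity one.
\end{itemize}
Proposition~\ref{prop:key} gives (i) $\Rightarrow(*)$. Conversely $(*)$
implies $\Omega\subseteq E^\perp$, which is (i).

We prove $(*)\Leftrightarrow$ (iii). Under $(*)$ the forms $\ell_v$ are
integral. Since $\varepsilon(L)<\sqrt{L^2}$ whenever the square root is
irrational, \eqref{eq:eps} is an integer. If instead $v=M-mE$ is a wall
with $m\geq3$, then $v+E/m$ is nef and orthogonal to $v$. Thus
$\varepsilon(M)=m-1/m$.

We prove (i) $\Rightarrow$ (ii). Take the walls $v_i$ of
Proposition~\ref{prop:key} and put $F_i:=v_i+E\in N$. Then $F_i^2=0$, and
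$F_i\cdot F_j=1$ for $i\neq j$, except that $F_{\rho-1}\cdot F_\rho$ may be
$2$. So $F_1,F_2$ span a summand $U$ of $N$. The classes $F_i-F_1-F_2$, for
$i\geq3$, span a sublattice of finite index in its complement. This
sublattice is $\langle-2\rangle$ or $\langle-4\rangle$ if $\rho=3$, and
$A_2$ or $\langle-2\rangle^{\oplus2}$ if $\rho=4$. None of them has a
proper even overlattice.

We prove (ii) $\Rightarrow(*)$, which also follows from~\cite{BSc,S1}. Let
$v=M-mE$ be a wall with $m\geq3$. Consider the decompositions
$N=\langle F,F'\rangle\oplus K'$ with $K'\simeq K$, with $F,F'$ nef and
isotropic, and with $F\cdot F'=1$. Choose one for which $a:=M\cdot F>0$ is
minimal, and let $\lambda$ be the component of $M$ in $K'$. In each of the
four cases there is a $\mu\in K'$ with $-(\mu-\lambda/a)^2\leq1$. The class
$F'':=F'+\mu-\frac12\mu^2F$ is isotropic and $F\cdot F''=1$. The complement
of $\langle F'',F\rangle$ is isometric to $F^\perp/\Z F\simeq K$, so by
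minimality
\[
 a\leq M\cdot F''=\frac{M^2}{2a}-\frac a2\Big(\mu-\frac\lambda a\Big)^2
 \leq\frac{M^2}{2a}+\frac a2 .
\]
Hence $a^2\leq M^2<m^2$, and the distinct walls $v$ and $F-E$ have product
$a-m<0$, a contradiction.
\end{proof}

\section{Non-simple surfaces of Picard rank two}\label{sec:two}

From now on $\rho=2$ and $A$ is not simple. Then $N\simeq N_{k,c}$ with
$k\geq1$ and $c$ even, and only the class of $c$ modulo $2k$ matters. Let
$F_1,F_2$ be the classes of the two elliptic curves through the origin, and
put
\[
 s:=\frac{2k}{\gcd(2k,c)},\qquad t:=ks,\qquad
 g:=\gcd(k,c),\qquad\tau:=\frac{k^2}g .
\]
Then $s$ divides $k$, and $c=2kc_0/s$ with $c_0$ prime to $s$. We have
$F_1\cdot F_2=t$, and the standard basis of $N_{k,c}$ is
\begin{equation}\label{eq:basis}
 F_1,\qquad G=\frac{c_0F_1+F_2}s .
\end{equation}
The discriminant group $\Lambda^*/\Lambda=N^*/N$ is $\Z/g\oplus\Z/\tau$.
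Moreover $\tau=t$ if $s$ is odd and $\tau=t/2$ if $s$ is even.

\subsection{Chains of negative curves}
Since $\det\Lambda=k^2$, each side of $P$ has two vertices, at least one of
them ideal. For a wall $v$ let $t(v)$ be the product of the two primitive
isotropic vectors of $v^\perp\cap Q$. Thus $t(E)=t$.

\begin{lemma}\label{lem:arith}
The following hold.
\begin{enumerate}
\item If a primitive isotropic vector $f$ is orthogonal to a root, then
$f\cdot\Lambda=k\Z$. The product of two such vectors is divisible by
$\tau$.
\item If $P$ has a right angle, then $g=1$.
\item If $k$ is even, then $t(v)=t$ for every wall. If $k$ is odd, then the
values at the two walls of an ideal vertex are $t$ and $2t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be orthogonal to the root $v$. The lattice $v^\perp$ has the same
discriminant group as $\Lambda$. So it has a basis $f,G'$ with the Gram
matrix of $N_{k,c'}$, for some $c'$, possibly odd, with $\gcd(k,c')=g$.
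This gives $f\cdot\Lambda=k\Z$. It also gives (ii), because all products in
$v^\perp$ are divisible by $g$.

The class of $f/k$ lies in the $k$-torsion of $\Z/g\oplus\Z/\tau$, which is
generated by $(1,0)$ and $(0,k/g)$. On these generators the discriminant
pairing takes values in $\frac1g\Z/\Z$, since $(k/g)^2/\tau=1/g$. Hence
$f\cdot f'\in(k^2/g)\Z$, which completes (i).

We prove (iii). We have $t(v)=2k^2/\gcd(2k,c')$. Inverting the Gram matrix
we see that the squares of the vectors of $\Lambda^*$ generate the group
$\frac{c'}{k^2}\Z+\frac2k\Z+\Z$. For even $k$ this group is
$\frac2{t(v)}\Z$, so $t(v)$ does not depend on $v$. For odd $k$ we have
$t(v)=t$ if $c'$ is even and $t(v)=2t$ if $c'$ is odd. If $f=v+v'$ is an
ideal vertex, then $f$ and $G'+kv'$ form a basis of $v'^\perp$, and
$(G'+kv')^2=c'+k^2$ has the opposite parity.
\end{proof}

\begin{construction}\label{con:chain}
Suppose that $P$ has no right angle. Starting from a wall and passing
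through successive vertices in both directions, we obtain a {\em chain} of
walls $(v_i)_{i\in\Z}$, with ideal vertices $f_i=v_i+v_{i+1}$. The chain is
{\em closed} if it is periodic; otherwise its walls are all distinct. Let
$e\in\{0,1\}$ be the residue of $k$, equivalently of $t$, modulo $2$. By
Lemma~\ref{lem:arith} we can number the chain so that
$t_i:=t(v_i)=f_{i-1}\cdot f_i$ equals $t$ for even $i$ and $(1+e)t$ for odd
$i$. We define
\[
 u:=2f_{-1}+2f_0-(t+e)v_0,\qquad\text{so that}\qquad u^2=8t-(t+e)^2 .
\]
For the chain through $v_0=E$ we get $u=2F_1+2F_2-(t+e)E$. Note that
$u^2>0$ for $t\leq6$, that $u^2=0$ for $t=8$, and that $u^2<0$ otherwise.
\end{construction}

\begin{proposition}\label{prop:chain}
In the situation of Construction~\ref{con:chain} we have
\[
 u\cdot f_i=2t,\qquad u\cdot v_i=t+(-1)^ie\qquad\text{for all }i.
\]
If $u^2>0$, then $\Omega$ is empty. If $u^2=0$, then $\Omega$ is the ray of
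$u$. If $u^2<0$, then the two ends of the chain converge to the two
endpoints of the geodesic $u^\perp$, which therefore belong to $\Omega$.
\end{proposition}
\begin{proof}
The vector $f_{i-1}/t_i+(v_{i+1}-v_i)/2$ is isotropic, is orthogonal to
$v_{i+1}$, and has product $1$ with $f_i$. These properties characterize
$f_{i+1}/t_{i+1}$, so
\begin{equation}\label{eq:rec}
 \frac{f_{i+1}}{t_{i+1}}-\frac{f_{i-1}}{t_i}=\frac{v_{i+1}-v_i}2 .
\end{equation}
The stated products hold for $f_{-1},v_0,f_0$, and they follow in general
from~\eqref{eq:rec} by induction. The Gram matrix of the basis
$v_{i-1},v_i,v_{i+1}$ of $\Lambda_\R$ depends only on $t_i$.
By~\eqref{eq:rec} there is thus an isometry $T$ of $\Lambda_\R$ with
$Tv_i=v_{i+2}$ for all $i$, and it fixes $u$.

If $u^2>0$, only finitely many roots have a given product with $u$. So the
chain is closed. Its sides then form the whole boundary of $P$, and
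$\Omega$ is empty. Conversely, if the chain is closed, then $T$ shifts the
sides of $P$ cyclically. It is then a non-trivial rotation of $\HH$, and
its fixed vector $u$ has positive square.

Let $u^2\leq0$. The chain is not closed, and its walls and vertices can
accumulate only at isotropic rays orthogonal to $u$. If $u^2=0$, both ends
converge to the ray of $u$. The chain and this ray form a closed curve,
which must be the whole boundary of $P$. If $u^2<0$, then $T$ has infinite
order and so translates along the geodesic $u^\perp$. The projection of
$f_0$ to $u^\perp$ has positive square, so $T^jf_0$ tends to the two
endpoints as $j\to\pm\infty$.
\end{proof}

\subsection{Finite limit sets}
We first bound the lattices for which $\Omega$ can be finite.

\begin{lemma}\label{lem:area}
If $\Omega$ is finite, then $\tau<45$. If in addition $P$ has no right
angle, then $\tau<20$.
\end{lemma}
\begin{proof}
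The group $\Gamma$ is elementary. So it has an orientation preserving
subgroup $\Gamma_0$ of finite index which is trivial or infinite cyclic.
The surface $S=(P\cap\HH)/\Gamma_0$ has Euler characteristic $1$ or $0$. It
has finite area because $O^+(\Lambda)=W\rtimes\Gamma$, and it has finitely
many sides by Lemma~\ref{lem:limit}. Let $a$ and $b$ be the numbers of its
ideal vertices and of its right angles. Every side has an ideal vertex, so
$a\geq1$ and $b\leq a$. By the Gauss--Bonnet formula
\[
 {\rm area}(S)=\pi a+\frac\pi2b-2\pi\chi(S)\leq\pi a+\frac\pi2b .
\]

Put $h=\sqrt{\tau/2}\leq k$. To each ideal vertex $f$ attach the horoball
$B_f=\{x\cdot f<h\}$ in the hyperboloid $x^2=1$. For distinct ideal
vertices and any $x$ in the hyperboloid, Lemma~\ref{lem:arith}(i) and the
Cauchy--Schwarz inequality on $x^\perp$ give
\[
 \tau\leq f\cdot f'\leq2(x\cdot f)(x\cdot f').
\]
So the horoballs are disjoint. In the coordinates~\eqref{eq:half} we have
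$B_f=\{q>1/h\}$, and the mirrors not through $f$ have radius at most $1/k$.
Hence $B_f\cap P$ is the region $0\leq p\leq1$, $q>1/h$, of area $h$. The
stabilizer of $f$ in $\Gamma$ preserves this region, so it is finite and
meets $\Gamma_0$ trivially. Therefore $ah\leq{\rm area}(S)$. This gives
$\tau\leq9\pi^2/2<45$ in general, and $\tau\leq2\pi^2<20$ if $b=0$.
\end{proof}

\begin{lemma}\label{lem:right}
If $N$ is $N_{1,0}$ or $N_{3,2}$, then $\Omega$ is empty. For any other
lattice such that $P$ has a right angle, $\Omega$ is infinite.
\end{lemma}
\begin{proof}
For $N_{1,0}$ the walls $F_1-E$ and $F_2-E$ are orthogonal, and together
with $E$ they bound a triangle. For $N_{3,2}$ we have $G=(F_1+F_2)/3$. The
vector $F_i+G-3E$ is the only positive root orthogonal to $F_i-E$, so it is
a wall. The symmetry exchanging these two walls maps $E$ to $2G-3E$. Thus
\[
 E,\quad F_1-E,\quad F_1+G-3E,\quad2G-3E,\quad F_2+G-3E,\quad F_2-E
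\]
are, in cyclic order, the walls of a hexagon.

Suppose now that $\Omega$ is finite and that $v,w$ are orthogonal walls.
Then $\Lambda=\Z z\oplus\Z v\oplus\Z w$ is an orthogonal sum, with
$z^2=k^2$ and $z\in Q$. By Lemma~\ref{lem:arith} we have $g=1$, so $k$ is
odd and $\tau=k^2$. Lemma~\ref{lem:area} leaves $k\in\{1,3,5\}$. If $k=1$,
then $N\simeq N_{1,0}$. If $k=3$, then $c$ is $2$ or $4$. For $c=4$ every
$x\in\Lambda^*$ satisfies $9x^2\equiv0$ or $2\pmod3$, whereas
$z/9\in\Lambda^*$ has square $1/9$. So $c=2$.

Let $k=5$. The vector $z+3v+4w$ is isotropic, and its products with
$\Lambda$ generate $\Z$. Some $W$-translate $f$ of it lies in $P$: take one
having the least product with a fixed integral ample class. By
Lemma~\ref{lem:arith}(i) no root is orthogonal to $f$. So $P$ is the only
chamber containing $f$, and $\Gamma$ contains the stabilizer of $f$ in
$O^+(\Lambda)$. This stabilizer contains parabolic elements, namely the
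Eichler transvections. As $\Gamma$ is elementary, $\Omega$ is the ray of
$f$. This ray is fixed by the symmetry exchanging $v$ and $w$, so
$f=az+b(v+w)$ with $25a^2=2b^2$. This is impossible.
\end{proof}

\begin{proposition}\label{prop:two}
Suppose that $P$ has no right angle. Then $\Omega$ has exactly two points
if and only if $N$ is one of the lattices in Theorem~\ref{thm:main}(iii).
\end{proposition}
\begin{proof}
Let $u=2F_1+2F_2-(t+e)E$. Both conditions imply that $D:=-u^2>0$, the first
by Proposition~\ref{prop:chain}, so we assume this. Let $\xi_\pm\in\Omega$
be the endpoints of the geodesic $u^\perp$. They divide the boundary of $P$
into two open arcs. One of them is the chain through $E$, and it lies in
$\{x\cdot u>0\}$.

Suppose that $\Omega=\{\xi_+,\xi_-\}$. By~\eqref{eq:dense} the second arc
is not contained in $\partial Q$, so it contains a side. By
Proposition~\ref{prop:chain} the chain through this side runs from $\xi_-$
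to $\xi_+$, and so it fills the arc. The vector attached to it by
Construction~\ref{con:chain} is orthogonal to $\xi_\pm$, has the same
square as $u$, and is positive on the second arc. So it is $-u$. Hence the
vertices $f$ and the walls $v$ of the second chain satisfy
\begin{equation}\label{eq:opp}
 u\cdot f=-2t,\qquad u\cdot v=-(t\pm e),
\end{equation}
where the signs alternate along the chain.

By Lemma~\ref{lem:area} we have $s^2\leq t<20$ for odd $s$, and
$s^2\leq t<40$ for even $s$. Thus $s\in\{1,2,3,4,6\}$ and
$c_0^2\equiv1\pmod s$. By~\eqref{eq:basis}, exchanging $F_1$ and $F_2$ then
defines an element $\sigma\in O^+(N)\subseteq\Gamma$. This reflection fixes
$u$ and reverses both chains. So it fixes a wall or a vertex of the second
chain. Its fixed vectors form the plane spanned by $E$ and $u$.

\smallskip
{\em Case 1: $\sigma$ fixes a wall $v$.} The projection
$\bar E=E+\frac{t+e}Du$ of $E$ to $u^\perp$ has square $8t/D$.
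By~\eqref{eq:opp} we can write $v=\lambda\bar E+\frac{t\pm e}Du$ with
$\lambda\in\Q$, and $v^2=-1$ gives
\[
 \lambda^2=\frac{(t\pm e)^2-D}{8t}.
\]
For $e=1$ the minus sign gives $\lambda^2=1/2$, which is impossible. So we
have the plus sign and $\lambda=\pm1$. As $v\neq-E$, we get $\lambda=1$ and
\[
 v=\frac{4(t+e)}D(F_1+F_2)-\Big(1+\frac{16t}D\Big)E .
\]
The multiplicity is odd, so $D$ divides $8t$. If $t$ is odd, then
$D=t^2-6t+1$ is prime to $t$, and so $t=7$. If $t$ is even, then
$D=t(t-8)$, and so $t\in\{10,12,16\}$. For $t=16$ we also need
$(F_1+F_2)/2\in N$, so $s$ is even. Since $t=ks$ and $s$ divides $k$, the
possible pairs $(k,s)$ are
\[
 (7,1),\quad(10,1),\quad(12,1),\quad(6,2),\quad(8,2),\quad(4,4).
\]
They give $N_{7,0}$, $N_{10,0}$, $N_{12,0}$, $N_{6,6}$, $N_{8,8}$, and the
two lattices $N_{4,2}$, $N_{4,6}$.

\smallskip
{\em Case 2: $\sigma$ fixes a vertex $f$.} The two walls at $f$ are
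exchanged. So they have the same multiplicity $m$, and $e=0$
by~\eqref{eq:opp}. Write $f=\lambda(F_1+F_2-nE)$, where $n=\sqrt{2t}>4$ is
rational and hence an even integer. From $u\cdot f=-2t$ we get
$\lambda=2/(n-4)$. From $E\cdot f=2m$ we then get $m=n/(n-4)$. As $m$ is an
odd integer, $n=6$. So $t=18$, $m=3$ and $f=F_1+F_2-6E$. A wall at $f$ has
the form $aF_1+bF_2-3E$ with $a+b=1$ and $36ab=8$. Therefore
$(2F_1+F_2)/3\in N$. This forces $s=3$, $k=6$ and $c_0\equiv2\pmod3$, that
is, $N\simeq N_{6,8}$.

\smallskip
Conversely, for each of the eight lattices we exhibit a
$\gamma\in O^+(\Lambda)$ with $\gamma u=-u$. For $t=7,10,12,16$ the vector
$u$ is proportional to
\[
 F_1+F_2-4E,\quad F_1+F_2-5E,\quad F_1+F_2-6E,\quad\tfrac12(F_1+F_2)-4E,
\]
respectively. These vectors lie in $\Lambda$ and have squares
$-2,-5,-12,-8$. Their products with $\Lambda$ are divisible by $1,5,6,4$.
So the reflection in $u$ is integral, and we take it as $\gamma$. For
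$N_{6,8}$ the class $z=G-2E$ satisfies $z^2=4$, $z\cdot\Lambda=2\Z$ and
$z\cdot u=0$, and we take $\gamma(x)=\frac12(x\cdot z)z-x$.

The geodesic $u^\perp$ lies in $P$ by convexity. It is not a side, because
its endpoints belong to $\Omega$ and ideal vertices do not
(Lemma~\ref{lem:cusp}). So it lies in the interior of $P$. Since $\gamma$
preserves this geodesic, $\gamma P=P$. Therefore $\gamma$ maps the chain
through $E$ onto the second arc. The two chains contain all the walls, and
$\Omega=\{\xi_+,\xi_-\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:simple} we may assume that $A$ is not simple. By
Lemma~\ref{lem:limit} and Proposition~\ref{prop:Z}, the set $Z\simeq\Omega$
is a Cantor set unless it has at most two points. Lemma~\ref{lem:right}
deals with $N_{1,0}$, with $N_{3,2}$, and with every case in which $P$ has
a right angle. The other sixteen lattices in the statement have $g>1$, so
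for them $P$ has no right angle. We may thus assume that there is none.

By Proposition~\ref{prop:chain}, $\Omega$ is empty if and only if $t\leq6$.
This means that $s=1$ and $k\leq6$, or that $k=s=2$, which gives (i). By
the same proposition $\Omega$ is one point if and only if $t=8$. This means
that $(k,s)$ is $(8,1)$ or $(4,2)$, which gives (ii). Finally (iii) is
Proposition~\ref{prop:two}.
\end{proof}

\section{Examples}\label{sec:ex}

The recursion~\eqref{eq:rec} produces the negative curves explicitly.
Together with the proof of Lemma~\ref{lem:right}, it gives the following
table for the lattices with $Z$ empty. A triple $(a,b;m)$ stands for the
wall $aF_1+bF_2-mE$. We omit $E$, $F_1-E$ and $F_2-E$, and we list the
other walls up to exchanging $a$ and $b$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcl}
\toprule
$\NS(A)$ & negative curves & walls of multiplicity $>1$\\
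\midrule
$N_{1,0}$, $N_{2,0}$ & $3$ & none\\
$N_{3,0}$ & $4$ & $(2,2;5)$\\
$N_{4,0}$, $N_{2,2}$ & $4$ & $(1,1;3)$\\
$N_{5,0}$ & $8$ & $(2,4;9)$, $(3,4;11)$, $(6,6;19)$\\
$N_{6,0}$ & $6$ & $(1,2;5)$, $(2,2;7)$\\
$N_{3,2}$ & $6$ & $(\frac13,\frac43;3)$, $(\frac23,\frac23;3)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{corollary}
Let $A$ be an abelian surface of Picard rank at least two.
\begin{enumerate}
\item $\Nef(X)$ is polyhedral if and only if $\NS(A)$ appears in the table.
\item All ample line bundles on $A$ have integral Seshadri constant if and
only if $\NS(A)$ is $N_{1,0}$, $N_{2,0}$, or one of the four lattices of
Theorem~\ref{thm:high}.
\end{enumerate}
\end{corollary}
\begin{proof}
If the nef cone is polyhedral, then $Z$ is empty. This forces $\rho=2$, and
Theorem~\ref{thm:main} applies. Conversely, in the cases of the table the
sides of $P$ close up. This proves (i). The equivalence between integrality
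and condition $(*)$ in the proof of Theorem~\ref{thm:high} holds also for
$\rho=2$. In that case $(*)$ says that the only walls are $E$, $F_1-E$ and
$F_2-E$, so (ii) follows from the table.
\end{proof}

\begin{example}
For $N_{8,0}$ and $N_{4,4}$ the solution of~\eqref{eq:rec} is
\[
 v_i=\frac{i(i-1)}2F_1+\frac{i(i+1)}2F_2-(2i^2-1)E,\qquad i\in\Z,
\]
and these are all the walls. Hence for $a,b\geq0$
\[
 \varepsilon(aF_1+bF_2)=\inf_{i\neq0}\frac{4i\big((i+1)a+(i-1)b\big)}{2i^2-1},
\]
and $Z$ is the ray of $F_1+F_2$.
\end{example}

\begin{example}
For $N_{10,0}$ the vector $u$ is proportional to $F_1+F_2-5E$. The ray of
$L=aF_1+bF_2$ lies in $Z$ exactly when $\xi(L)\cdot u=0$, that is, when
$a^2-3ab+b^2=0$. So the linear pieces of $\varepsilon$ accumulate, from
both sides, at the two irrational rays $a/b=(3\pm\sqrt5)/2$ and nowhere
else.
\end{example}

\end{document}
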